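\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\def\cH{{\mathscr H}}
\def\cL{{\mathscr L}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\sC{{\mathsf C}}
\def\sJ{{\mathsf J}}
\def\sK{{\mathsf K}}
\def\sR{{\mathsf R}}
\def\sW{{\mathsf W}}
\def\res{\operatorname{res}}
\def\Sym{\operatorname{Sym}}
\def\vac{|0\rangle}
\def\Vnil{V_{\mathrm{nil}}}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{}

\begin{document}
\title{On the axioms of supersymmetric vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
SUSY vertex algebras are characterized by five identities for the normally
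ordered product and the $\Lambda$-bracket. We show that exactly one of them,
the Jacobi identity, always follows from the others. Two identities suffice
for simple algebras and for algebras with only scalar constants. For
nondegenerate algebras with non-zero bracket, quasi-associativity alone
suffices. The results include the case of ordinary vertex algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{nolabel}
A vertex algebra, as defined by Borcherds \cite{Bo}, carries infinitely many
products. They are all encoded by two operations, the normally ordered product
and the $\lambda$-bracket, and Bakalov and Kac \cite{BK} proved that five
identities for these operations are equivalent to the original axioms. Heluani
and Kac \cite{HK} built the corresponding theory for superfields with $N$ odd
coordinates. Their central structural result is that the five identities,
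suitably modified, characterize the $N_W=N$ and the $N_K=N$ supersymmetric
(SUSY) vertex algebras.

Here we ask how many of the five identities are needed. We find that four are
needed in general, two under a mild assumption on the constants, and one under
a nondegeneracy assumption.
\end{nolabel}

\begin{nolabel}\label{no:setup}
Fix $N\geq0$, and put $\epsilon=0$ in the $N_W=N$ case and $\epsilon=1$ in the
$N_K=N$ case. Let $\cH$ and $\cL$ be the associative superalgebras over $\CC$
generated by $\nabla=(T,S^1,\dots,S^N)$ and
$\Lambda=(\lambda,\chi^1,\dots,\chi^N)$ respectively, where $T,\lambda$ are even
and central, $S^i,\chi^i$ are odd, and
\[
[S^i,S^j]=2\epsilon\delta_{ij}T,\qquad
[\chi^i,\chi^j]=-2\epsilon\delta_{ij}\lambda .
\]
If $V$ is an $\cH$-module, $S^i$ acts on $\cL\otimes V$ by the rule
$[S^i,\chi^j]=2\epsilon\delta_{ij}\lambda$.

By a \emph{$\Lambda$-algebra} we mean a $\ZZ/2\ZZ$-graded $\cH$-module $V$ with
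two bilinear operations. The first is an even product $ab$, with a unit $\vac$,
of which $T$ and the $S^i$ are derivations. The second is a bracket
$[a_\Lambda b]\in\cL\otimes V$ of parity $N \bmod 2$, which is sesquilinear:
\begin{equation}\label{eq:sesqui}
\begin{aligned}
{[}Ta_\Lambda b]&=-\lambda[a_\Lambda b],&
[a_\Lambda Tb]&=(T+\lambda)[a_\Lambda b],\\
{[}S^ia_\Lambda b]&=-(-1)^N\chi^i[a_\Lambda b],&
[a_\Lambda S^ib]&=(-1)^{p(a)+N}(S^i+\chi^i)[a_\Lambda b].
\end{aligned}
\end{equation}
No relation between the two operations is assumed. These data define
superfields $Y(a,Z)$, $Z=(z,\theta^1,\dots,\theta^N)$, which satisfy the vacuum
and translation axioms (Lemma \ref{lem:reduction}). Thus $V$ is a \emph{SUSY
vertex algebra} exactly when the superfields are pairwise local, and $ab$ is then
the normally ordered product. Every SUSY vertex algebra arises in this way.

The theorem of Heluani and Kac \cite[Sections 3.3 and 4]{HK} says that a
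$\Lambda$-algebra is a SUSY vertex algebra if and only if it satisfies
skew-symmetry, the Jacobi identity, quasi-commutativity, quasi-associativity and
the non-commutative Wick formula:
\begin{gather}
[a_\Lambda b]=-(-1)^{p(a)p(b)+N}[b_{-\Lambda-\nabla}a],\tag{S}\\
[a_\Lambda[b_\Gamma c]]=(-1)^{(p(a)+1)N}[[a_\Lambda b]_{\Lambda+\Gamma}c]
+(-1)^{(p(a)+N)(p(b)+N)}[b_\Gamma[a_\Lambda c]],\tag{J}\\
ab-(-1)^{p(a)p(b)}ba=\int_{-\nabla}^0[a_\Lambda b]\,d\Lambda,\tag{C}\\
(ab)c-a(bc)=\Bigl(\int_0^\nabla d\Lambda\,a\Bigr)[b_\Lambda c]
+(-1)^{p(a)p(b)}\Bigl(\int_0^\nabla d\Lambda\,b\Bigr)[a_\Lambda c],\tag{A}\\
[a_\Lambda bc]=[a_\Lambda b]c+(-1)^{(p(a)+N)p(b)}b[a_\Lambda c]
+\int_0^\Lambda[[a_\Lambda b]_\Gamma c]\,d\Gamma.\tag{W}
\end{gather}
The meaning of the integrals is recalled in \ref{no:top}. A SUSY vertex algebra
also satisfies the product identity
\begin{equation}
Y(ab,Z)=\;{:}Y(a,Z)Y(b,Z){:}\,,\tag{P}
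\end{equation}
whose constant term is (A).
\end{nolabel}

\begin{nolabel}\label{no:results}
An \emph{ideal} of a $\Lambda$-algebra $V$ is a graded $\cH$-submodule closed
under products and brackets with $V$ on both sides, and $V$ is \emph{simple} if
$0$ and $V$ are its only ideals. A \emph{constant} is a vector killed by $T$ and
by all $S^i$. Write $Y(a,z)$ for the value of $Y(a,Z)$ at $\theta=0$. We call $V$
\emph{nondegenerate} if the map
\begin{equation}\label{eq:nondeg}
V\otimes V\otimes\CC((z))\longrightarrow V((z)),\qquad
a\otimes b\otimes f\mapsto f(z)Y(a,z)b,
\end{equation}
is injective. We prove the following, for every $N$ and in both cases.
\begin{enumerate}
\item A $\Lambda$-algebra is a SUSY vertex algebra if and only if it satisfies
(S), (C), (A) and (W) (Theorem \ref{thm:four}).
\item Suppose that no proper ideal of $V$ contains a non-zero constant. This
holds if $V$ is simple, and also if its constants are the multiples of $\vac$.
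Then $V$ is a SUSY vertex algebra if and only if it satisfies (C) and (A)
(Theorem \ref{thm:two}).
\item Suppose that the bracket is not zero. If $V$ is nondegenerate, it is a
SUSY vertex algebra if and only if it satisfies (A). If $V$ is simple, it is a
SUSY vertex algebra if and only if it satisfies (P) (Theorem \ref{thm:one}).
\end{enumerate}
In (2), therefore, both axioms of a SUSY Lie conformal algebra and the Wick
formula are consequences of the formulas for the commutator and the associator.

The lists in (1) and (2) cannot be shortened. None of (S), (C), (A), (W) follows
from the other four identities, and for (C) and (A) this remains so among simple
algebras. The hypotheses in (2) and (3) cannot be dropped. We do not know whether
(A) alone suffices for a simple algebra with non-zero bracket that is not assumed
to be nondegenerate.
\end{nolabel}

\begin{nolabel}
To our knowledge these results are new already for $N=0$. Rosellen \cite{Ro}
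takes the five identities of \cite{BK}, with left-symmetry in place of (A), as the
definition of a vertex algebra, and surveys the implications among the standard
identities; see also \cite[Theorem 2.23]{DGK}. De Sole and Kac \cite{DK} combine
the axioms into identities for an indefinite integral of the $\lambda$-bracket.
This form underlies the operads of \cite{BDHK} and their SUSY versions, due to
Nishinaka and Yanagida \cite{NY}. It contains (W) and (J) as components.

The result closest to (3) is a theorem of \cite{BK}: if the $n$-th product
identity holds for \emph{all} $n\in\ZZ$, and $a_{(j)}b=\vac$ for some $a,b$ and
$j\geq0$, then $V$ is a vertex algebra. These hypotheses include (W) and (J),
whereas (P) is only the case $n=-1$. Nondegeneracy, and the idea of using it to
deduce some axioms from others, are due to Etingof and Kazhdan \cite{EK}; the
injectivity of \eqref{eq:nondeg} follows from their condition. Li \cite{L1,L2}
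verified that condition for simple vertex operator algebras and for vertex algebras
of PBW type. The description of a SUSY vertex algebra as a vertex algebra with odd
derivations is also known \cite[\S5.9]{K}, \cite{SY}. We need it before the axioms
are imposed, so we include a proof.
\end{nolabel}

\begin{nolabel}
The proofs of (2) and (3) start by comparing two ways of expanding $((ab)c)d$ by
means of (A), as in the Teichm\"uller identity of nonassociative ring theory. This
gives a relation in which the failure of the other axioms appears multiplied by
derivatives of the arguments. Sesquilinearity allows us to separate its terms. As
a result, the failure of (W) takes values in the space of vectors $v$ for which
all the spaces $(\CC[T]a)v$ are finite dimensional, and this space is a left ideal.

Sections \ref{sec:prelim} and \ref{sec:structure} treat $N=0$. Section
\ref{sec:susy} deduces the theorems for all $N$, and Section \ref{sec:examples}
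contains the examples which show that they are sharp.
\end{nolabel}

\section{Preliminaries}\label{sec:prelim}
We fix notation for $N=0$ and express the identities in terms of fields. Our
conventions for fields follow \cite{K}.

\begin{defn}
A \emph{$\lambda$-algebra} is a $\Lambda$-algebra with $N=0$. A \emph{derivation}
of it is a homogeneous operator which commutes with $T$ and is a derivation of both
operations. A graded subspace is \emph{invariant} if it is stable under all
derivations, in particular under $T$. We put $\Vnil=\bigcup_n\ker T^n$.
\end{defn}

\begin{nolabel}\label{no:conv}
In Sections \ref{sec:prelim} and \ref{sec:structure}, $V$ is a $\lambda$-algebra.
We write all multilinear identities for even arguments. Their general form is
obtained by applying them to the even part of $G\otimes V$, where $G$ is a
Grassmann algebra. This only inserts signs, on which none of our deductions depend.

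If $q(T)a=0$ for a non-zero polynomial $q$, then
$q(-\lambda)[a_\lambda b]=q(T+\lambda)[b_\lambda a]=0$, and hence
$[a_\lambda b]=[b_\lambda a]=0$ for all $b$. In particular, all brackets with
$\Vnil$ vanish.

Put $T^{(j)}=T^j/j!$, and define fields
$a(z)=Y(a,z)=\sum_{n\in\ZZ}a_{(n)}z^{-1-n}$ by
\[
[a_\lambda b]=\sum_{j\geq0}\frac{\lambda^j}{j!}a_{(j)}b,\qquad
a_{(-1-j)}b=(T^{(j)}a)b\quad(j\geq0).
\]
Then $Y(\vac,z)$ is the identity, $a(z)\vac=e^{zT}a$, and
$Y(Ta,z)=[T,a(z)]=\partial_za(z)$. For a field $f(z)$ we denote by $f_+$ and $f_-$
its parts with non-negative and with negative powers of $z$, so that
${:}fg{:}=f_+g+gf_-$. For $X=\sum_j\lambda^jx_j\in V[\lambda]$ put
\[
\langle a,X\rangle=\sum_j\frac{1}{j+1}(T^{j+1}a)x_j .
\]
Thus (A) reads
$(ab)c-a(bc)=\langle a,[b_\lambda c]\rangle+\langle b,[a_\lambda c]\rangle$. Note
that its right hand side is symmetric in $a$ and $b$.
\end{nolabel}

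\begin{nolabel}
The failure of (S), (J), (C), (W) and (P) is measured by
\begin{align*}
\Sigma_\lambda(a,b)&=[a_\lambda b]+[b_{-\lambda-T}a],\\
\sJ_{\lambda,\mu}(a,b,c)&=[a_\lambda[b_\mu c]]-[b_\mu[a_\lambda c]]
-[[a_\lambda b]_{\lambda+\mu}c],\\
\sC(a,b)&=ab-ba-\int_{-T}^0[a_\lambda b]\,d\lambda
=ab-ba-\sum_{j\geq0}(-1)^jT^{(j+1)}(a_{(j)}b),\\
\sW_\lambda(a,b,c)&=[a_\lambda bc]-[a_\lambda b]c-b[a_\lambda c]
-\int_0^\lambda[[a_\lambda b]_\mu c]\,d\mu,\\
\sR(a,b;z)&={:}a(z)b(z){:}-Y(ab,z)=\sum_{n\in\ZZ}\sR_n(a,b)z^{-1-n}.
\end{align*}
The map $\Sigma$ is sesquilinear, and
$\sW_\lambda(Ta,b,c)=-\lambda\sW_\lambda(a,b,c)$. We also use the failure of the
commutator formula:
\[
\sK_{m,n}(a,b)=[a_{(m)},b_{(n)}]-\sum_{j\geq0}\binom mj(a_{(j)}b)_{(m+n-j)}.
\]
In terms of the formal delta function, its generating series
$\sum\sK_{m,n}(a,b)u^{-1-m}z^{-1-n}$ is
\begin{equation}\label{eq:K}
\sK(a,b;u,z)=[a(u),b(z)]-\sum_{j\geq0}Y(a_{(j)}b,z)\,\partial_z^{(j)}\delta(u,z).
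\end{equation}
\end{nolabel}

\begin{lem}\label{lem:basic}\hfill
\begin{enumerate}
\item Replacing $a$ by $Ta$, or $b$ by $Tb$, applies $\partial_u$, respectively
$\partial_z$, to $\sK(a,b;u,z)$.
\item We have
\[
\sW_\lambda(a,b,c)=\sum_{m\geq0}\frac{\lambda^m}{m!}\sK_{m,-1}(a,b)c,\qquad
\sJ_{\lambda,\mu}(a,b,c)=\sum_{m,n\geq0}\frac{\lambda^m\mu^n}{m!\,n!}\sK_{m,n}(a,b)c.
\]
\item If \textup{(S)} holds, then $\sK_{m,n}(a,b)=-\sK_{n,m}(b,a)$.
\item \textup{(A)} holds if and only if $\sR(a,b;z)_+=0$ for all $a,b$. In that
case $\sK_{-1,-1}(a,b)c=\sC(a,b)c$.
\item For $j\geq0$,
\[
\sR_j(b,a)-\sR_j(a,b)=\sC(a,b)_{(j)}+\sum_{m=0}^{j-1}\sK_{m,j-1-m}(a,b).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The sum in \eqref{eq:K} is $Y([a_\lambda b],z)\delta(u,z)$, where $\lambda$ acts on
$\delta(u,z)$ as $\partial_z=-\partial_u$. So (1) is sesquilinearity. Since
$f(u)\partial_u^j\delta(u,z)=(-\partial_z)^j\bigl(f(z)\delta(u,z)\bigr)$, we have in
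the same notation
\[
\sK(a,b;u,z)+\sK(b,a;z,u)=-Y(\Sigma_\lambda(a,b),z)\delta(u,z),
\]
which gives (3). Part (2) follows by expanding the definitions.

The constant term of ${:}a(z)b(z){:}\,c$ is
$a(bc)+\langle a,[b_\lambda c]\rangle+\langle b,[a_\lambda c]\rangle$, and
$\partial_z\sR(a,b;z)=\sR(Ta,b;z)+\sR(a,Tb;z)$. This proves the equivalence in (4).
Under (A) we have $a(bc)-b(ac)=(ab-ba)c$, which gives the formula for $\sK_{-1,-1}$.

For (5), take the coefficient of $z^{-1-j}$ in
\[
\sR(b,a;z)-\sR(a,b;z)=[a_-(z),b_-(z)]-[a_+(z),b_+(z)]+Y(ab-ba,z),
\]
and use $(-1)^k(T^{(k+1)}e)_{(j)}=-\binom j{k+1}e_{(j-k-1)}$ together with
$\binom j{k+1}=\sum_{m=0}^{j-1}\binom mk$.
\end{proof}

\begin{prop}[\cite{BK}]\label{prop:BK}
If \textup{(S), (J), (C), (A)} and \textup{(W)} hold, then $V$ is a vertex algebra.
\end{prop}
\begin{proof}
We recall the argument of \cite{Ro}. By Lemma \ref{lem:basic}, $\sK_{m,n}$ vanishes
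for $m\geq0$ by parts (1) and (2), for $n\geq0$ by part (3), and for $m,n<0$ by
parts (1) and (4). Locality now follows from \eqref{eq:K}.
\end{proof}

\section{Structure theory of $\lambda$-algebras}\label{sec:structure}

\subsection{The Jacobi identity}

\begin{lem}\label{lem:moments}
Let $B$ be an operator on a vector space $U$, and let $X\in U[\mu]$. If
$\int_{-B}^0\mu^kX(\mu)\,d\mu=0$ for all $k\geq0$, then a power of $B$ kills $X$.
\end{lem}
\begin{proof}
Write $X=\sum_{j=0}^n\mu^jx_j$. Applying $(-B)^{n-k}$ to the $k$-th equation we get
\[
\sum_{j=0}^n\frac1{k+j+1}(-B)^{n+j+1}x_j=0,\qquad0\leq k\leq n.
\]
The Hilbert matrix $(1/(k+j+1))$ is invertible, so $B^{n+j+1}x_j=0$ for all $j$.
\end{proof}

\begin{prop}\label{prop:jacobi}
The identities \textup{(S), (C)} and \textup{(W)} imply \textup{(J)}.
\end{prop}
\begin{proof}
By (C) and sesquilinearity,
\[
[a_\lambda(bc-cb)]=\int_{-T-\lambda}^0[a_\lambda[b_\mu c]]\,d\mu .
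\]
If we use (W) first and then (C), we find instead
\[
[a_\lambda(bc-cb)]=\int_{-T}^\lambda[[a_\lambda b]_\mu c]\,d\mu
+\int_{-T}^0[b_\mu[a_\lambda c]]\,d\mu-\int_0^\lambda[[a_\lambda c]_\mu b]\,d\mu .
\]
The first term equals $\int_{-T-\lambda}^0[[a_\lambda b]_{\lambda+\mu}c]\,d\mu$. By
(S), the last term, with its sign, equals
$\int_{-T-\lambda}^{-T}[b_\mu[a_\lambda c]]\,d\mu$. Hence
\[
\int_{-T-\lambda}^0\sJ_{\lambda,\mu}(a,b,c)\,d\mu=0 .
\]
Replacing $b$ by $T^kb$ multiplies the integrand by $(-\mu)^k$. The operator
$T+\lambda$ is injective on $V[\lambda]$, so $\sJ=0$ by Lemma \ref{lem:moments}.
\end{proof}

\begin{rem}
There is no such statement for Poisson vertex algebras. For any anticommutative
algebra $\mathfrak g$, its product extends to a skew-symmetric $\lambda$-bracket on
$\Sym(\CC[T]\otimes\mathfrak g)$ satisfying the Leibniz rule, but (J) fails unless
$\mathfrak g$ is a Lie algebra.
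\end{rem}

\subsection{Finite vectors}

\begin{nolabel}\label{no:finite}
Let $\KK=\CC((z))$. We call $f\in V((z))$ \emph{finite} if its coefficients span a
finite dimensional space, that is, if $f\in V\otimes\KK$. A series is finite if and
only if it is killed by a non-zero differential operator in $\KK[\partial_z]$.
Indeed, finitely many elements of $\KK$ satisfy a common linear differential
equation. Conversely, if $f$ satisfies such an equation, then the series $\phi(f)$,
$\phi\in V^*$, all lie in its finite dimensional space of scalar solutions. It
follows that if $Qf$ is finite and $0\neq Q\in\KK[\partial_z]$, then $f$ is finite.
Put
\[
F=\{v\in V\mid a(z)v\text{ is finite for all }a\in V\}.
\]
This is an invariant subspace. It depends only on the product and on $T$, because
$a_-(z)v$ is always finite.
\end{nolabel}

\begin{lem}\label{lem:F}\hfill
\begin{enumerate}
\item If $\vac\in F$, then the bracket is zero.
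\item If \textup{(A)} holds, then $b_{(n)}F\subset F$ for all $b\in V$, $n\in\ZZ$.
\item If \textup{(P)} holds, then $F$ is an ideal.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $e^{zT}a$ is finite, so each $a$ is killed by a non-zero polynomial in $T$.
Now use \ref{no:conv}.

(2) Let $v\in F$ and $a,b\in V$. By Lemma \ref{lem:basic}(4), the series
$a_+(z)b(z)v+b_+(z)a_-(z)v$ differs from $Y(ab,z)v$ by a Laurent polynomial, so it
is finite. Write $b(z)v=\sum_{i=1}^rh_i(z)v_i$, where the $h_i\in\KK$ are linearly
independent over $\CC$. Replacing $a,b$ by $T^ka,T^lb$, we see that
\[
\sum_{i=1}^r(\partial_z^lh_i)\,\partial_z^ka_+(z)v_i
+\bigl(\partial_z^lb_+(z)\bigr)\bigl(\partial_z^ka_-(z)\bigr)v
\]
is finite. The Wronskian matrix $(\partial_z^lh_i)_{0\leq l<r}$ is invertible over
$\KK$. Hence, modulo finite series, all the derivatives $\partial_z^ka_+(z)v_i$ lie
in the $\KK$-span of the series $\partial_z^lb_+(z)a_{(j)}v$ with $l<r$ and
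$j\geq0$. Only finitely many of the latter are non-zero. So $Qa_+(z)v_i$ is finite
for some $Q\neq0$, and $a_+(z)v_i$ is finite by \ref{no:finite}. Since $a$ is
arbitrary, $v_i\in F$.

(3) It remains to show that $v_{(n)}e\in F$ for $v\in F$ and $e\in V$. Given $a$,
choose $M$ with $a_{(j)}e=0$ for $j\geq M$. By (P), in $V((z))[[x]]$,
\[
Y(a_+(x)v,z)e=a_+(z+x)v(z)e+v(z)a_-(z+x)e .
\]
Multiply by $(z+x)^M$ and take the coefficient of $z^{-1-n}$. The left hand side
gives a finite series in $x$, since $a_+(x)v$ is finite. The last term gives a
polynomial. The remaining term gives $x^Ma_+(x)v_{(n)}e$ plus a $\CC[x]$-linear
combination of series $\partial_x^ka_+(x)v_{(m)}e$ with $m>n$. The claim follows by
descending induction on $n$.
\end{proof}

\subsection{The associator of three fields}

\begin{nolabel}\label{no:E}
For $a,b,c\in V$ define $E(a,b,c;z)=\sum_kE_k(a,b,c)z^{-1-k}$ by
\begin{equation}\label{eq:E}
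E_k(a,b,c)=\sum_{p,q\geq0}\Bigl(a_{(-p-q-2)}\sK_{p,k+q}(b,c)
-\sK_{-p-1,k-q-1}(b,c)\,a_{(p+q)}\Bigr).
\end{equation}
For given $k$ and $d\in V$, only finitely many of the vectors $\sK_{p,n}(b,c)d$ with
$p\geq0$, $n\geq k$ are non-zero. Hence the sum is finite on each vector, and
$E(a,b,c;z)$ is a field.
\end{nolabel}

\begin{lem}\label{lem:assoc}
In any $\lambda$-algebra,
\[
{:}\bigl({:}a(z)b(z){:}\bigr)c(z){:}-{:}a(z)\bigl({:}b(z)c(z){:}\bigr){:}
=\Omega(a,b,c;z)+\Omega(b,a,c;z),
\]
where
\[
\Omega(a,b,c;z)=E(a,b,c;z)
+\sum_{j\geq0}{:}\bigl(\partial_z^{(j+1)}a(z)\bigr)Y(b_{(j)}c,z){:}\,.
\]
\end{lem}
\begin{proof}
Omitting the variable $z$, we have ${:}ab{:}=a_+b_++b_-a_-+a_+b_-+b_+a_-$. So the
left hand side is $\Theta(a,b)+\Theta(b,a)$, where
\begin{align*}
\Theta(a,b)&=(a_+b_-)_+\,c+c\,(a_+b_-)_--a_+\,c\,b_-\\
&=\sum_{p,q\geq0}\Bigl(z^qa_{(-p-q-2)}[b_{(p)},c(z)]
-z^{-q-1}[a_{(-p-1)},c(z)]\,b_{(p+q)}\Bigr).
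\end{align*}
Add the first half of $\Theta(a,b)$ to the second half of $\Theta(b,a)$. The
coefficient of $z^{-1-k}$ in the result is \eqref{eq:E} with commutators
$[b_{(m)},c_{(n)}]$ in place of $\sK_{m,n}(b,c)$. Put $e_j=b_{(j)}c$ and $s=p+q$.
Since
\[
\sum_{p=0}^s\binom pj=\binom{s+1}{j+1},\qquad
\sum_{p=0}^s\binom{-p-1}j=-\binom{-s-1}{j+1},
\]
this coefficient exceeds $E_k(a,b,c)$ by
\[
\sum_{j,s\geq0}\left(\binom{s+1}{j+1}a_{(-s-2)}(e_j)_{(k+s-j)}
+\binom{-s-1}{j+1}(e_j)_{(k-s-j-2)}a_{(s)}\right).
\]
This is the coefficient of $z^{-1-k}$ in
$\sum_j{:}(\partial_z^{(j+1)}a(z))e_j(z){:}$. So the two halves add up to
$\Omega(a,b,c;z)$, and the other two add up to $\Omega(b,a,c;z)$.
\end{proof}

\begin{cor}\label{cor:key}
If \textup{(A)} holds, then
\begin{equation}\label{eq:key}
\bigl(E(a,b,c;z)+E(b,a,c;z)\bigr)_+
=\bigl(c_+(z)\sR(a,b;z)-a_+(z)\sR(b,c;z)\bigr)_+ .
\end{equation}
If \textup{(P)} holds, then
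\begin{equation}\label{eq:keyP}
E(a,b,c;z)+E(b,a,c;z)=0 .
\end{equation}
\end{cor}
\begin{proof}
Under (A) the fields $\sR$ involve only negative powers of $z$. Modulo fields with
this property, the two terms on the left hand side of Lemma \ref{lem:assoc} are
\[
Y((ab)c,z)+c_+(z)\sR(a,b;z)\quad\text{and}\quad Y(a(bc),z)+a_+(z)\sR(b,c;z),
\]
and the sum over $j$ in $\Omega(a,b,c;z)$ is $Y(\langle a,[b_\lambda c]\rangle,z)$.
The terms $Y(\cdot,z)$ cancel by (A), which leaves \eqref{eq:key}. If $\sR=0$, the
same computation is exact.
\end{proof}

\subsection{Quasi-commutative quasi-associative algebras}

\begin{lem}\label{lem:cauchy}
Let $a,b\in V$ and $X,X'\in V[\lambda]$. Suppose that
\[
\langle T^ka,(-\lambda)^lX\rangle+\langle T^lb,(-\lambda)^kX'\rangle=0
\qquad\text{for all }k,l\geq0.
\]
Then $(T^na)X=0$ for $n\gg0$.
\end{lem}
\begin{proof}
Write $X=\sum_{j=0}^r\lambda^jx_j$ and $X'=\sum_{j=0}^r\lambda^jx'_j$. The equations
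with $k+l=n$ say that the $V$-valued rational function
\[
\sum_{j=0}^r\frac{(T^{n+j+1}a)x_j}{t+j+1}
+(-1)^n\sum_{j=0}^r\frac{(T^{n+j+1}b)x'_j}{n-t+j+1}
\]
vanishes at $t=0,1,\dots,n$. The $2r+2$ denominators have distinct zeros, and over
their product the numerator has degree at most $2r+1$. For $n\geq2r+1$ the function
is therefore zero, and so are all its residues.
\end{proof}

\begin{prop}\label{prop:WF}
If \textup{(C)} and \textup{(A)} hold, then $\sW_\lambda(b,c,d)\in F[\lambda]$ for
all $b,c,d\in V$.
\end{prop}
\begin{proof}
Put $\rho(a;b,c)=\sum_{j\geq0}a_{(-j-2)}\sR_j(b,c)d$. The constant term of
\eqref{eq:key}, applied to $d$, is
\begin{equation}\label{eq:rho}
E_{-1}(a,b,c)d+E_{-1}(b,a,c)d=\rho(c;a,b)-\rho(a;b,c).
\end{equation}
We compute $E_{-1}(a,b,c)d$ from \eqref{eq:E} and Lemma \ref{lem:basic}. The terms
with $\sK_{-p-1,-q-2}$ vanish, by parts (1) and (4) of that lemma and by (C). Among
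the other terms, those with $q=0$ are given by part (2), and those with $q>0$,
grouped according to $j=p+q$, by part (5). This yields
\[
E_{-1}(a,b,c)d=\langle a,\sW_\lambda(b,c,d)\rangle+\rho(a;c,b)-\rho(a;b,c).
\]
Substituting in \eqref{eq:rho} we obtain
\begin{multline*}
\langle a,\sW_\lambda(b,c,d)\rangle+\langle b,\sW_\lambda(a,c,d)\rangle\\
=\bigl(\rho(b;a,c)-\rho(a;c,b)\bigr)-\bigl(\rho(b;c,a)-\rho(c;a,b)\bigr).
\end{multline*}
The two expressions in parentheses are the right hand sides of \eqref{eq:rho} for
the triples $(a,c,b)$ and $(c,a,b)$. The corresponding left hand sides coincide.
Therefore
\[
\langle a,\sW_\lambda(b,c,d)\rangle+\langle b,\sW_\lambda(a,c,d)\rangle=0 .
\]
Replace $a,b$ by $T^ka,T^lb$. By Lemma \ref{lem:cauchy}, for every $a$ we have
$(T^na)\sW_\lambda(b,c,d)=0$ for $n\gg0$.
\end{proof}

\begin{lem}\label{lem:nil}
If \textup{(C)} and \textup{(A)} hold, then both $\Sigma_\lambda(a,b)$ and
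\begin{equation}\label{eq:X}
X_\lambda(a,b,c)=\sW_\lambda(a,b,c)+b\,\Sigma_\lambda(a,c)+c\,\Sigma_\lambda(a,b)
\end{equation}
lie in $\Vnil[\lambda]$.
\end{lem}
\begin{proof}
Both expressions are multiplied by $-\lambda$ when $a$ is replaced by $Ta$. By Lemma
\ref{lem:moments} it suffices to show that their integrals from $-T$ to $0$ vanish.
For $\Sigma$ this is the sum of the identities (C) for $(a,b)$ and for $(b,a)$.

Put $[a,b]=ab-ba$ and
$\{a_\lambda b\}=-[b_{-\lambda-T}a]=[a_\lambda b]-\Sigma_\lambda(a,b)$. Using (C) to
reverse the product $[a_\lambda b]c$, we get
\begin{equation}\label{eq:X2}
X_\lambda(a,b,c)=[a_\lambda bc]-b\{a_\lambda c\}-c\{a_\lambda b\}
-\int_{-T}^\lambda[[a_\lambda b]_\mu c]\,d\mu .
\end{equation}
On the product $b\{a_\lambda c\}$ write $T=T_1+T_2$, where $T_i$ acts on the $i$-th
factor. Splitting the integral at $-T_2$ gives
\[
\int_{-T}^0b\{a_\lambda c\}\,d\lambda=b[a,c]-\langle b,[c_\lambda a]\rangle ,
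\]
and likewise with $b$ and $c$ exchanged. Changing the order of integration,
\[
\int_{-T}^0\int_{-T}^\lambda[[a_\lambda b]_\mu c]\,d\mu\,d\lambda
=\int_{-T}^0\int_\mu^0[[a_\lambda b]_\mu c]\,d\lambda\,d\mu=[[a,b],c].
\]
Hence, by (A), the integral of \eqref{eq:X2} is
\[
[a,bc]-b[a,c]-[a,b]c+(bc)a-b(ca)=\bigl((ba)c-b(ac)\bigr)-\bigl((ab)c-a(bc)\bigr).
\]
This is zero, again by (A).
\end{proof}

\begin{prop}\label{prop:I}
If \textup{(C)} and \textup{(A)} hold, there is an invariant ideal $I\supset F$ with
the following properties.
\begin{enumerate}
\item If $I\cap\Vnil=0$, then \textup{(S)} and \textup{(W)} hold.
\item If $I=V$, then $\vac\in F$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $V_\Sigma\subset\Vnil$ be the span of the coefficients of all
$\Sigma_\lambda(a,b)$, and let $I=F+V\cdot V_\Sigma$. This is an invariant subspace
containing $V_\Sigma$. We claim that it lies in $\tilde F=F+\Vnil$.

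By Proposition \ref{prop:WF} and Lemma \ref{lem:nil},
\[
b\,\Sigma_\lambda(a,c)+c\,\Sigma_\lambda(a,b)\in\tilde F[\lambda].
\]
Extend this $\CC[\lambda]$-linearly in $b$, and replace $b$ by $(T-\lambda)^nb$. The
second term becomes $c\,T^n\Sigma_\lambda(a,b)$, which is zero for large $n$. So
\[
\bigl((T-\lambda)^nb\bigr)\Sigma_\lambda(a,c)\in\tilde F[\lambda]
\qquad\text{for }n\gg0 .
\]
Write $\Sigma_\lambda(a,c)=\sum_j\lambda^js_j$, and suppose that
$Vs_i\subset\tilde F$ for all $i>j$. The coefficient of $\lambda^{n+j}$ then shows
that $bs_j\in\tilde F$, for every $b$. The claim follows by descending induction.

Brackets with $\Vnil$ vanish. Hence (A) gives $a(bs)=(ab)s$ for $s\in V_\Sigma$, and
by Lemma \ref{lem:F}(2) and the claim we get
\[
VI\subset I,\qquad[V_\lambda I]\subset F[\lambda].
\]
For $v\in I$ it follows that
$[v_\lambda a]=\Sigma_\lambda(v,a)-[a_{-\lambda-T}v]\in I[\lambda]$, and that
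$va\in I$ by (C). So $I$ is an ideal.

If $I\cap\Vnil=0$, then $V_\Sigma=0$, which is (S). By Proposition \ref{prop:WF} and
Lemma \ref{lem:nil}, the coefficients of $\sW$ then lie in $F\cap\Vnil=0$. If $I=V$,
then all brackets lie in $F[\lambda]$. Hence $V_\Sigma\subset F$ and $F=I=V$.
\end{proof}

\subsection{Removing quasi-commutativity}

\begin{nolabel}\label{no:translate}
We rewrite \eqref{eq:E} as
\[
E(a,b,c;z)=\res_u\left(\frac{a_+(u)-a_+(z)}{u-z}\,\sK(b,c;u,z)
+\sK(b,c;u,z)\,\frac{a_-(u)-a_-(z)}{u-z}\right).
\]
Fix $d\in V$, and choose $M$ with $a_{(j)}d=b_{(j)}d=0$ for $j\geq M$. Replace $a,b$
by $e^{xT}a,e^{yT}b$. By Lemma \ref{lem:basic}(1), this changes $\sK(b,c;u,z)$ to
$\sK(b,c;u+y,z)$. After the shift $u\mapsto u-y$ under the residue we obtain, in
$V((z))[[x,y]]$,
\begin{multline}\label{eq:Exy}
E(e^{xT}a,e^{yT}b,c;z)d
=\res_u\frac{a_+(z+x)-a_+(u+x-y)}{y+z-u}\,\sK(b,c;u,z)d\\
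-\sum_{q=0}^{M-1}(z+x)^{-q-1}G_q(y-x,z),
\end{multline}
where
\begin{equation}\label{eq:G}
G_q(t,z)=\sum_{p\geq0}\partial_t^{(p)}\sK^+(t,z)\,a_{(p+q)}d\ \in V((z))[[t]],
\end{equation}
and $\sK^+(t,z)$ is the part of $\sK(b,c;t,z)$ with non-negative powers of $t$. The
first term of \eqref{eq:Exy} involves only the operators $\sK_{p,n}(b,c)$ with
$p\geq0$.
\end{nolabel}

\begin{prop}\label{prop:KF}
If \textup{(P)} holds, then $\sK_{p,n}(b,c)d\in F$ for all $p\geq0$, $n\in\ZZ$ and
$b,c,d\in V$.
\end{prop}
\begin{proof}
Suppose that this fails for some $b,c,d$. By \ref{no:E} there is a largest $k$ such
that $\sK_{p,k}(b,c)d\notin F$ for some $p\geq0$. For a power series
$f=\sum f_{pq}u^pz^q$ with operator coefficients put
\[
\kappa(f)=\sum_{p,q\geq0}f_{pq}\,\sK_{p,k+q}(b,c)d .
\]
This is a finite sum.

Let $a\in V$. Multiply \eqref{eq:Exy} by $z^k(z+x)^M(z+y)^M$ and take $\res_z$.
Expand $(y+z-u)^{-1}$ as a power series in $u,z$ with coefficients in $\CC[y^{-1}]$.
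The part containing $a_+(z+x)$ contributes
\[
\Xi=\kappa\left((z+x)^M(z+y)^M\frac{a_+(z+x)}{y+z-u}\right)\in V[[x]][y^{\pm1}].
\]
The part containing $a_+(u+x-y)$, and the terms with $G_q$, contribute elements of
$V[[x-y]][x,y^{\pm1}]$. Treat $E(e^{yT}b,e^{xT}a,c;z)d$ in the same way, with the
roles of $(a,x)$ and $(b,y)$ exchanged. By \eqref{eq:keyP} the two results add up to
zero. Hence, for $L\gg0$,
\[
(xy)^L\,\Xi\ \in\ V[[x]][y]\ \cap\ \bigl(V[[y]][x]+V[[x-y]][x,y]\bigr).
\]
For large $n$ this series is killed by $\partial_y^n$ and by
$\partial_x^n(\partial_x+\partial_y)^n$. As $\partial_x^{2n}$ lies in the ideal
generated by $\partial_y^n$ and $(\partial_x+\partial_y)^n$, it is also killed by
$\partial_x^{3n}$. So $\Xi$ is a Laurent polynomial.

By the choice of $k$, the terms of $\Xi$ with $q>0$ lie in
$V\otimes\CC[[x]][y^{\pm1}]$. The terms with $q=0$ add up to
\[
x^My^M\sum_{p\geq0}y^{-p-1}a_+(x)\,\sK_{p,k}(b,c)d .
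\]
Thus each $a_+(x)\sK_{p,k}(b,c)d$ is finite. Since $a$ is arbitrary, this contradicts
the choice of $k$.
\end{proof}

\begin{prop}\label{prop:U}
Suppose that \textup{(P)} holds and that $F=0$. Let $D$ be the span of all
$\sC(a,b)$. Then
\[
U=\{e\in V\mid Y(g,z)e=0\text{ for all }g\in D\}
\]
is an invariant ideal, and $[V_\lambda V]\subset U[\lambda]$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:KF}, $\sK_{p,n}=0$ for $p\geq0$. Lemma \ref{lem:basic}(5)
then gives $[D_\lambda V]=0$. The subspace $D$ is invariant, so $U$ is invariant and
$U=\{e\mid De=0\}$.

The first term of \eqref{eq:Exy} now vanishes. Put $t=y-x$ and $\xi=z+x$. Equation
\eqref{eq:keyP} for $e^{xT}a$ and $e^{yT}b$, multiplied by $\xi^M(\xi+t)^M$, becomes
\[
(\xi+t)^M\sum_{q=0}^{M-1}\xi^{M-q-1}G_q(t,z)
+\xi^M\sum_{q=0}^{M-1}(\xi+t)^{M-q-1}G'_q(-t,z)=0 ,
\]
where $G'_q$ is $G_q$ with $a$ and $b$ exchanged. This is an identity of polynomials
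in $x$, hence in $\xi$, with coefficients in $V((z))[[t]]$. If $q$ were the largest
index with $G_q\neq0$, the coefficient of $\xi^{M-q-1}$ would be $t^MG_q\neq0$. So all
$G_q$ vanish. By \eqref{eq:G} and descending induction on $q$, we get
$\sK^+(t,z)a_{(q)}d=0$ for all $q\geq0$. In particular, by Lemma \ref{lem:basic}(4),
\[
\sC(b,c)(a_{(q)}d)=\sK_{-1,-1}(b,c)\,a_{(q)}d=0 .
\]
This proves that $[V_\lambda V]\subset U[\lambda]$.

It remains to check that $U$ is closed under products with $V$. Let $g\in D$. Both
terms on the right hand side of (A) vanish when one of the first two arguments is $g$.
Also $ga-ag=\sC(g,a)\in D$. Hence, for $e\in U$,
\[
g(ea)=(ge)a=0,\qquad g(ae)=(ga)e=(ag)e=a(ge)=0 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:nondeg}
Let $V$ be nondegenerate, with non-zero bracket. Then $F=0$ and $\ker T=\CC\vac$.
Moreover, \textup{(A)} implies \textup{(P)}.
\end{prop}
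\begin{proof}
By \ref{no:conv}, $V$ is infinite dimensional. If $Ta=0$, then
$a\otimes\vac-\vac\otimes a$ is in the kernel of \eqref{eq:nondeg}, so $a\in\CC\vac$.

A finite series $X$ is the image of $\vac\otimes X$ under \eqref{eq:nondeg}. Hence,
if the $X_i$ and $\sum_i(a_i)_+(z)X_i$ are finite, then
\begin{equation}\label{eq:tensor}
\sum_ia_i\otimes X_i\ \in\ \vac\otimes V\otimes\KK .
\end{equation}
Taking a single term $a\otimes v$ with $a\notin\CC\vac$, we get $F=0$.

Now assume (A). The left hand side of \eqref{eq:key} is symmetric in $a$ and $b$. It
follows that, for every $d$,
\[
a_+(z)\sR(b,c;z)d-b_+(z)\sR(a,c;z)d-c_+(z)\bigl(\sR(a,b;z)-\sR(b,a;z)\bigr)d
\]
lies in $V[z^{-1}]$. So do all the series $\sR(\cdot,\cdot;z)d$. Given $b$ and $c$,
choose a homogeneous $a$ outside the span of $\vac,b,c$. Then \eqref{eq:tensor}
forces $\sR(b,c;z)d=0$.
\end{proof}

\section{The $N_W=N$ and $N_K=N$ cases}\label{sec:susy}

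\begin{nolabel}\label{no:top}
We return to the notation of \ref{no:setup}. The ordered monomials $\chi^J$,
$J\subset\{1,\dots,N\}$, form a basis of $\cL$ over $\CC[\lambda]$. Let
$\pi:\cL\otimes V\to V[\lambda]$ take the coefficient of $\chi^N\cdots\chi^1$, and put
\[
[a_\lambda b]=\pi[a_\Lambda b].
\]
As in \cite{HK}, an integral over $\Lambda$ is computed by applying $\pi$ and then
integrating over $\lambda$. Thus (C) and (A) are, by definition, the identities of
Section \ref{sec:prelim} for $[a_\lambda b]$. In (W) the $\chi^i$ are moved to the
left by the sign rule. If $[a_\Lambda b]=\sum_J\chi^Jx_J(\lambda)$, the last term of
(W) is $\sum_J\chi^J\int_0^\lambda[x_J(\lambda)_\mu c]\,d\mu$.

For a $\lambda$-algebra with odd derivations $S^i$ satisfying the relations of $\cH$,
put $\theta S=\sum_i\theta^iS^i$ and define
\[
Y(a,Z)=Y(e^{\theta S}a,z),
\]
where the $\theta^i$ are taken out to the left. We write
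$Z\Lambda=z\lambda+\sum_i\theta^i\chi^i$, and $\res_Z$ for the coefficient of
$\theta^1\cdots\theta^Nz^{-1}$.
\end{nolabel}

\begin{lem}\label{lem:reduction}
Let $V$ be an $\cH$-module. The map $\pi$ gives a bijection from the
$\Lambda$-algebra structures on $V$ to the $\lambda$-algebra structures for which the
$S^i$ are derivations. Its inverse is
\begin{equation}\label{eq:inverse}
[a_\Lambda b]=\res_Ze^{Z\Lambda}Y(a,Z)b .
\end{equation}
Under this bijection:
\begin{enumerate}
\item the ideals of the $\Lambda$-algebra are the ideals of the $\lambda$-algebra that
are stable under all $S^i$;
\item each of \textup{(S), (C), (A), (W), (P)} is equivalent to the identity of the
same name in the $\lambda$-algebra;
\item the superfields $Y(a,Z)$ satisfy the vacuum and translation axioms, and they are
pairwise local if and only if the fields $Y(a,z)$ are.
\end{enumerate}
\end{lem}
\begin{proof}
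For $X\in\cL\otimes V$, the element $\pi(\chi^JX)$ is, up to sign, the coefficient in
$X$ of the monomial complementary to $\chi^J$. This has the following consequence.

$(*)$ \emph{If a linear map $X:V\to\cL\otimes V$ satisfies $X(S^ja)=\pm\chi^jX(a)$ for
all $j$, then the coefficients of $X(a)$ are $\pm\pi X(S^Ja)$. In particular, $X=0$ if
and only if $\pi X=0$.}

Applied to $a\mapsto[a_\Lambda b]$, this proves injectivity and (1).

Suppose that a bracket satisfies the first three relations of \eqref{eq:sesqui}, and put
\[
X(a)=(-1)^{p(a)+N}[a_\Lambda S^ib]-(S^i+\chi^i)[a_\Lambda b].
\]
Since $S^i+\chi^i$ anticommutes with all $\chi^j$, $(*)$ applies to $X$. Since
$\pi S^i=(-1)^NS^i\pi$,
\[
(-1)^N\pi X(a)=[S^ia_\lambda b]+(-1)^{p(a)}[a_\lambda S^ib]-S^i[a_\lambda b].
\]
So the fourth relation of \eqref{eq:sesqui} holds if and only if $S^i$ is a derivation
of $[a_\lambda b]$.

Now start from a $\lambda$-algebra with derivations $S^i$. From
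$e^{\theta S}=\prod_i(1+\theta^iS^i)$ we get
\[
Y(S^ia,Z)=(\partial_{\theta^i}+\epsilon\theta^i\partial_z)Y(a,Z),\qquad
[S^i,Y(a,Z)]=(\partial_{\theta^i}-\epsilon\theta^i\partial_z)Y(a,Z).
\]
With \ref{no:conv}, the second formula gives (3). We also have
$e^{Z\Lambda}=e^{z\lambda}\prod_i(1+\theta^i\chi^i)$, whence
$(\partial_{\theta^i}+\epsilon\theta^i\partial_z)e^{Z\Lambda}=\chi^ie^{Z\Lambda}$.
Integration by parts shows that \eqref{eq:inverse} satisfies the first three relations
of \eqref{eq:sesqui}. Its image under $\pi$ is $[a_\lambda b]$, because
$\prod_i\theta^i\chi^i=\theta^1\cdots\theta^N\chi^N\cdots\chi^1$. Hence it satisfies the
fourth relation as well. This proves surjectivity.

It remains to prove (2). For (C) and (A) there is nothing to show. For (P), set
$\theta=0$ in one direction, and use that $e^{\theta S}$ preserves the product in the
other. For (S) and (W), apply $(*)$ to the difference of the two sides, as a function of
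$a$. Its hypothesis is immediate from \eqref{eq:sesqui} for (W). For (S), write
$\Gamma=(\gamma,\eta^1,\dots,\eta^N)$ and note that the substitution
$\Gamma=-\Lambda-\nabla$ commutes with $S^j$, and so turns $S^j+\eta^j$ into $-\chi^j$.
Finally, $\pi$ takes (W) and (S) to the corresponding identities for $[a_\lambda b]$,
since $\pi[b_{-\Lambda-\nabla}a]=(-1)^N[b_{-\lambda-T}a]$.
\end{proof}

In the next three theorems $V$ is a $\Lambda$-algebra, in either case and for any
$N\geq0$. The necessity of the identities is proved in \cite{HK}, so we only prove
sufficiency. By Lemma \ref{lem:reduction}, the invariant ideals of Section
\ref{sec:structure} are ideals of the $\Lambda$-algebra.

\begin{thm}\label{thm:four}
$V$ is a SUSY vertex algebra if and only if it satisfies \textup{(S), (C), (A)} and
\textup{(W)}.
\end{thm}
\begin{proof}
The underlying $\lambda$-algebra satisfies these four identities, and it satisfies (J)
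by Proposition \ref{prop:jacobi}. Apply Proposition \ref{prop:BK} and Lemma
\ref{lem:reduction}(3).
\end{proof}

\begin{thm}\label{thm:two}
Suppose that no proper ideal of $V$ contains a non-zero constant. Then $V$ is a SUSY
vertex algebra if and only if it satisfies \textup{(C)} and \textup{(A)}. In that case
no other sesquilinear $\Lambda$-bracket satisfies \textup{(C)} and \textup{(A)} for the
given product and action of $\cH$.
\end{thm}
\begin{proof}
Let $I$ be the ideal of Proposition \ref{prop:I}. If $I\cap\Vnil=0$, then (S) and (W)
hold. Otherwise $I\cap\ker T\neq0$. On this space the $S^i$ anticommute and have square
zero, so it contains a non-zero constant, and $I=V$. Then $\vac\in F$, the bracket is
zero by Lemma \ref{lem:F}(1), and again (S) and (W) hold. In both cases Theorem
\ref{thm:four} applies.

Consider a second bracket satisfying (C) and (A). Recall that $F$ does not depend on the
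bracket. If $\vac\in F$, both brackets are zero. Otherwise $F\cap\Vnil=0$, by the above.
The difference $X_\lambda(a,b)$ of the two $\lambda$-brackets is sesquilinear, and
\[
\int_{-T}^0X_\lambda(a,b)\,d\lambda=0,\qquad
\langle a,X_\lambda(b,c)\rangle\pm\langle b,X_\lambda(a,c)\rangle=0 .
\]
By Lemmas \ref{lem:moments} and \ref{lem:cauchy} its coefficients lie in
$\Vnil\cap F=0$.
\end{proof}

\begin{thm}\label{thm:one}
Suppose that the bracket of $V$ is not zero.
\begin{enumerate}
\item If $V$ is nondegenerate, then it is a SUSY vertex algebra if and only if it
satisfies \textup{(A)}.
\item If $V$ is simple, then it is a SUSY vertex algebra if and only if it satisfies
\textup{(P)}.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Proposition \ref{prop:nondeg}, (P) holds, $F=0$, and the constants are the
multiples of $\vac$. The ideal $U$ of Proposition \ref{prop:U} contains a vector
$e\neq0$, since the bracket is not zero. For $g\in D$ the tensor $g\otimes e$ is in the
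kernel of \eqref{eq:nondeg}. So $D=0$, which is (C), and Theorem \ref{thm:two} applies.

(2) By Lemma \ref{lem:F}, $F$ is a proper ideal, so $F=0$. The ideal $U$ is not zero,
so it contains $\vac$. Hence $D=0$. Since (P) implies (A), Theorem \ref{thm:two} applies
again.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{nolabel}\label{no:lift}
It is enough to give counterexamples for $N=0$. Indeed, given a $\lambda$-algebra $V$,
extend its operations linearly to $V^\sharp=\CC[\xi^1,\dots,\xi^N]\otimes V$, where the
$\xi^i$ are odd, and put
\[
S^i=\partial_{\xi^i}+\epsilon\xi^iT .
\]
By Lemma \ref{lem:reduction}, $V^\sharp$ is a $\Lambda$-algebra, and each of (S), (C),
(A), (W), (P) holds in $V^\sharp$ if and only if it holds in $V$. An ideal of $V^\sharp$
is stable under all $\xi^i$ and $\partial_{\xi^i}$, so $V^\sharp$ is simple if $V$ is. In
the next two examples all double brackets vanish, so that (J) holds in $V$ and in
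$V^\sharp$.
\end{nolabel}

\begin{ex}[Zero bracket]
Let $V$ be a unital algebra, with $T=0$ and zero bracket. Then (S) and (W) hold, while
(C) and (A) are commutativity and associativity. The algebra of $2\times2$ matrices
violates only (C), and the Jordan algebra of symmetric $2\times2$ matrices violates only
(A). Both are simple. Thus neither (C) nor (A) can be removed from Theorems
\ref{thm:four} and \ref{thm:two}. The matrix algebra satisfies (P), which explains why
the zero bracket is excluded in Theorem \ref{thm:one}.
\end{ex}

\begin{ex}[A constant in a proper ideal]
Let $\alpha\in\{0,1\}$, and let
\[
V=\CC\vac\oplus\CC k\oplus\CC[T]u
\]
be purely even, with $T\vac=Tk=0$. Let $\vac$ be the unit, put $k^2=\alpha k$, and let
all other products of the vectors $k$ and $T^nu$ be zero. This is a commutative
associative differential algebra. Define a sesquilinear bracket by
\[
[u_\lambda u]=\lambda^\alpha k .
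\]
All brackets lie in $\CC[\lambda]k$, and $Tk=(TV)k=0$. So the right hand sides of (C) and
(A) vanish, and both identities hold.

For $\alpha=0$, (W) and (P) hold: they are trivial if $\vac$ is a factor of the product
in question, and all their terms vanish if both factors lie in $\CC k\oplus\CC[T]u$. But
(S) fails, since $\Sigma_\lambda(u,u)=2k$. For $\alpha=1$, (S) holds and (W) fails, since
$\sW_\lambda(u,k,u)=-\lambda k$.

Hence neither (S) nor (W) can be removed from Theorem \ref{thm:four}, even if (J) is
added. The case $\alpha=0$ also shows that Theorem \ref{thm:two} needs a hypothesis on
$V$, and that Theorem \ref{thm:one} fails without nondegeneracy or simplicity.
\end{ex}

\begin{ex}[Universal enveloping algebras]
Let $V$ be the universal enveloping vertex algebra of a Lie conformal superalgebra
$L\oplus\CC C$, where $L$ is free over $\CC[T]$ and the central element $C$ is set equal
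to a scalar. The free field, current and super Virasoro algebras of \cite{HK} are of this
form. Then $V$ is nondegenerate; cf.\ \cite{L2} for the even case.

Indeed, by the Poincar\'e--Birkhoff--Witt theorem, the associated graded map of
\eqref{eq:nondeg} is the homomorphism of $\KK$-superalgebras
$\Sym(L\oplus L)\otimes\KK\to\Sym(L)((z))$ induced by
\[
\phi:(L\oplus L)\otimes\KK\to L((z)),\qquad(a,b)\mapsto e^{zT}a+b .
\]
For a free generator $u$ of $L$ the series $e^{zT}u$ is not finite, so $\phi$ is injective
by \ref{no:finite}. On any finite dimensional $\KK$-subspace, $\phi$ stays injective after
$L$ is projected, in the target, to a suitable finite dimensional graded quotient $\bar L$.
As $\bar L((z))=\bar L\otimes\KK$, the induced map of symmetric algebras is injective. Hence
so is \eqref{eq:nondeg}.
\end{ex}

\end{document}
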